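\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Active-Learning a Convex Body by Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $P \subseteq \R^d$ be a set of $n$ points, at most $h$ of which
  are in convex position. Har-Peled, Jones and Rahul showed that, in two
  and three dimensions, $O(h \log n)$ queries to a separation oracle
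  suffice to determine which points of $P$ lie in an unknown convex
  body. We give a short proof of this theorem that needs only the
  definition of convex layers. The algorithm is deterministic, and
  performs fewer than $3h(\log_2 n + 1)$ queries in every dimension.

  In addition, we give a short analysis of the original greedy
  algorithm that handles two and three dimensions together.
\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{The problem.}
In active learning, the learner chooses which labels to ask for, and pays
for each one. Here the concept is an unknown convex body
$C \subseteq \R^d$, and the learner has to label every point of a given
set $P$ of $n \geq 1$ points as inside or outside $C$. Access to $C$ is
through a \emph{separation oracle}. On a query $q$, it either answers
that $q \in C$, or returns a closed halfspace that contains $q$ and is
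disjoint from $C$. The halfspace may be chosen adversarially.

\paragraph{Points in convex position.}
If $P$ is in convex position, then $n$ queries may be needed. The natural
parameter is therefore the \emph{index} of $P$, which is the maximum size
of a subset of $P$ in convex position. We denote it by $h$ throughout.

\subsection{Previous work}

\paragraph{The greedy algorithm.}
Har-Peled, Jones and Rahul \cite{HJR21} introduced the problem, and
proved that a deterministic greedy algorithm solves it with
$O(h \log n)$ queries for $d = 2,3$. Their planar proof tracks the edges
of an intersection graph of circular arcs. Their proof in three
dimensions tracks triples of pseudo-disks, and relies on the union
complexity of pseudo-disks, the Clarkson--Shor technique, Tur\'an's
theorem, and the fact that a centerpoint lies in many simplices. They
left $d > 3$ open, expecting their algorithm to need about $h^{O(d)}$
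queries there.

\paragraph{Inference dimension.}
As observed in \cite{HJR21}, the framework of Kane et~al.\ \cite{KLMZ17}
yields a randomized algorithm with $O(h \log n)$ queries in expectation.
The observation is made in the plane, although it does not appear to
depend on the dimension. Kane, Lovett and Moran \cite{KLM19} derandomized
this framework in a different setting, that of comparison queries for a
halfspace. Their argument shows that one sample is good for all
halfspaces, and their bound depends on the dimension.

\subsection{Our results}

\begin{enumerate}[label=(\Alph*)]
\item We give a deterministic algorithm that classifies $P$ with fewer
  than $3h(\log_2 n + 1)$ queries, for every $d$. See
  Theorem~\ref{thm:main}. This contains the bounds of \cite{HJR21} for
  $d=2,3$, and answers their question about higher dimensions. The proof
  is all of Section~\ref{sec:peel}. It uses no centerpoints, no
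  randomness, and no general position assumption.

  The idea is to peel off $k-1$ convex layers, and query a vertex of what
  remains. Such a point is deep, so an ``outside'' answer classifies $k$
  points. It is also extreme, so the ``inside'' answers are in convex
  position. As in \cite{HJR21}, the depth parameter $k$ is repeatedly
  halved.

\item The theorems of \cite{HJR21} are stated for their greedy algorithm.
  For completeness, we also reprove them in that form, for both
  dimensions at once. See Theorem~\ref{thm:greedy}. This part uses a
  classical bound of Clarkson and Shor, and it is not needed for (A).
\end{enumerate}

Our subject is the number of queries. We do not revisit the near-linear
time implementation of the planar greedy algorithm, or the
instance-optimal algorithms, given in \cite{HJR21}.

\section{The peeling algorithm in any dimension}
\label{sec:peel}

\subsection{Preliminaries}

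Write $\CH(X)$ for the convex hull of a finite set $X$. A point $p \in X$
is a \emph{vertex} of $X$ if $p \notin \CH(X \setminus \{p\})$, and $X$
is in \emph{convex position} if all its points are vertices. A vertex of
$X$ is also a vertex of every subset of $X$ that contains it. In
particular, a subset of $P$ has at most $h$ vertices. Also, $X$ lies in
the convex hull of its vertices, so a halfspace that meets $X$ contains a
vertex of $X$.

\begin{definition}
  Let $\core_1(X) = X$, and let $\core_{k+1}(X)$ be the set $\core_k(X)$
  with its vertices removed.
\end{definition}

The removed sets are the convex layers of $X$ \cite{Cha85}. The following
properties are folklore.

\begin{lemma}
  \label{lem:core}
  Let $Y \subseteq X \subseteq P$ and $k \geq 1$.
  \begin{enumerate}[label=\textup{(\roman*)},nosep]
  \item At most $(k-1)h$ points of $X$ are not in $\core_k(X)$.
  \item A halfspace that meets $\core_k(X)$ contains at least $k$ points
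    of $X$.
  \item $\core_k(Y) \subseteq \core_k(X)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Each layer has at most $h$ points.
  (ii) The halfspace meets each of $\core_1(X), \ldots, \core_k(X)$, so
  it contains a vertex of each. These vertices lie in different layers.
  (iii) A point of $Y$ that is not a vertex of $Y$ is not a vertex of
  $X$. Now use induction on $k$.
\end{proof}

\subsection{The algorithm}

Let $U$ be the set of unmarked points, initially $P$. The algorithm runs
one \emph{phase} for each $k = 2^{\floor{\log_2 n}}, \ldots, 4, 2, 1$, in
this order. A phase starts with $I = \varnothing$, and has two steps.

\begin{enumerate}[label=\Alph*.]
\item While the set $D = I \cup \core_k(U)$ has a vertex $p \notin I$,
  query $p$.
  \begin{itemize}[nosep]
  \item If $p \in C$, add $p$ to $I$. (It stays in $U$ for now.)
  \item Otherwise, mark the points of $U$ in the returned halfspace as
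    outside, and delete them from $U$.
  \end{itemize}
  The set $D$ always refers to the current $I$ and $U$.

\item Mark the points of $U \cap \CH(I)$ as inside, and delete them from
  $U$.
\end{enumerate}

Every query enlarges $I$ or shrinks $U$, so the loop ends. The algorithm
does not need to know $h$. Apart from the queries, it only tests whether
points lie in halfspaces or in convex hulls of other points, and it
performs polynomially many such tests.

\subsection{Analysis}

\begin{lemma}
  \label{lem:inside}
  In each phase, the oracle answers ``inside'' at most $h$ times.
\end{lemma}
\begin{proof}
  The set $D$ never gains a point during a phase. Indeed, an inside
  answer adds to $I$ a point that is already in $D$, and an outside
  answer can only shrink $\core_k(U)$, by Lemma~\ref{lem:core}(iii).
  Each point of $I$ was a vertex of $D$ when it was queried, and it stays
  in $D$, so it stays a vertex of $D$. Hence $|I| \leq h$.
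\end{proof}

\begin{lemma}
  \label{lem:left}
  At the end of the phase with parameter $k$, we have $|U| \leq (k-1)h$.
\end{lemma}
\begin{proof}
  When the loop ends, all vertices of $D$ are in $I$, and so
  $\core_k(U) \subseteq \CH(I)$. Thus Step~B deletes all of $\core_k(U)$,
  and Lemma~\ref{lem:core}(i) bounds what is left.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $P$ be a set of $n$ points in $\R^d$ with index $h$, and let $C$ be
  a convex body given by a separation oracle. The peeling algorithm
  classifies every point of $P$ correctly, using fewer than
  $3h(\floor{\log_2 n} + 1)$ queries.
\end{theorem}
\begin{proof}
  All marks are correct, since $\CH(I) \subseteq C$ and the returned
  halfspaces avoid $C$. By Lemma~\ref{lem:left} with $k=1$, every point
  gets marked.

  The phase with parameter $k$ starts with $|U| < 2kh$. This holds for
  the first phase because $n < 2k$, and for the others by
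  Lemma~\ref{lem:left}. Every query point lies in $\core_k(U)$, so an
  outside answer deletes at least $k$ points from $U$, by
  Lemma~\ref{lem:core}(ii). The phase therefore has fewer than $2h$
  outside answers, and by Lemma~\ref{lem:inside} it has at most $h$
  inside answers. There are $\floor{\log_2 n} + 1$ phases.
\end{proof}

\section{The greedy algorithm in two and three dimensions}
\label{sec:greedy}

In this section $d \geq 2$ is a constant. A \emph{centerpoint} of a
finite set $X \subseteq \R^d$ is a point $c$ such that every closed
halfspace containing $c$ contains at least $|X|/(d+1)$ points of $X$.
Every finite set has one \cite{Mat02}.

\subsection{The algorithm}

We recall the algorithm of \cite{HJR21}. At the start of iteration $i$,
let $B_i$ be the convex hull of the queries found to be inside $C$ so far
(initially empty). Let $U_i$ be the set of points of $P$ that lie neither
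in $B_i$ nor in a halfspace returned so far. If $U_i = \varnothing$, the
algorithm stops. Otherwise, among the closed halfspaces disjoint from
$B_i$, it picks one, $H_i$, that maximizes $k_i = |U_i \cap H_i|$. It
then queries a centerpoint $c_i$ of $U_i \cap H_i$.

The original description differs in two details. First, once $k_i$ is
below a constant, it queries the points of $U_i \cap H_i$ individually.
By \eqref{eq:size} below, only $O(h)$ points remain at that stage.
Second, it takes $H_i$ tangent to $B_i$, and counts the points on the
tangent as well. In general position there are at most $d$ of these, so
for $k_i$ above a suitable constant they affect only the constants below.
The version stated here needs no general position assumption.

\subsection{Analysis}

We use the following bound of Clarkson and Shor \cite{CS89}. General
position is not needed for it, as a small perturbation of the points
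preserves all the subsets being counted.

\begin{theorem}[\cite{CS89}]
  \label{thm:cs}
  Fix $d \geq 2$ and $\ell \geq 1$. A set $R$ of at most $r$ points in
  $\R^d$ has $O(r^{\floor{d/2}})$ subsets of size at most $\ell$ of the
  form $R \cap H$, where $H$ is a halfspace.
\end{theorem}

The plan is to associate many of the inside answers with distinct subsets
of this form, in a random sample of size $O(h)$. Similar sampling
arguments are used for shallow packings \cite{DEG16}. The next lemma is
an instance of the standard backwards analysis of sampling, see
\cite{GW01}.

\begin{lemma}
  \label{lem:sample}
  Let $Y \subseteq X \subseteq \R^d$ be finite sets, and let $c$ be a
  point such that every closed halfspace containing $c$ contains at least
  $t > 0$ points of $Y$. If $R$ is formed by $r$ independent uniform
  draws from $X$, then
  \[
    \Pr\bigl[c \notin \CH(R \cap Y)\bigr] \leq \frac{(d+1)|X|}{tr}.
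  \]
\end{lemma}
\begin{proof}
  Let $f(S)$ be the distance from $c$ to $\CH(S \cap Y)$, with
  $f(S) = \infty$ if $S \cap Y = \varnothing$. Make one more draw $x$,
  and let $\mathcal{E}$ be the event that $f(R \cup \{x\}) < f(R)$. By
  Carath\'eodory's theorem, at most $d+1$ of the $r+1$ draws increase $f$
  when omitted. By symmetry, $\Pr[\mathcal{E}] \leq (d+1)/(r+1)$.

  Now suppose that $c \notin \CH(R \cap Y)$. If $R \cap Y$ is empty, then
  $\mathcal{E}$ occurs for every $x \in Y$. Otherwise, let $y$ be the
  point of $\CH(R \cap Y)$ nearest to $c$. Then $\mathcal{E}$ occurs for
  every $x \in Y$ with $\langle x - c, y - c \rangle \leq 0$, since
  moving from $y$ towards such an $x$ initially decreases the distance to
  $c$. In both cases there are at least $t$ such points $x$. Hence
  $\Pr[\mathcal{E}] \geq \Pr[c \notin \CH(R \cap Y)] \cdot t/|X|$.
\end{proof}

\begin{theorem}
  \label{thm:greedy}
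  For a set $P$ of $n \geq 2$ points in $\R^d$ with index $h$, the greedy
  algorithm classifies $P$ using $O(h^{\floor{d/2}} \log n)$ queries. For
  $d = 2$ and $d = 3$, this is $O(h \log n)$.
\end{theorem}
\begin{proof}
  Fix an execution. Each point of $U_i$ lies outside $B_i$, and hence in
  a closed halfspace disjoint from $B_i$. This halfspace contains at most
  $k_i$ points of $U_i$. By Lemma~\ref{lem:core}(ii),
  $\core_{k_i+1}(U_i)$ is empty, and so by Lemma~\ref{lem:core}(i),
  \begin{equation}
    \label{eq:size}
    |U_i| \leq k_i h.
  \end{equation}

  The integers $k_i$ lie between $1$ and $n$, and never increase.
  Consider any iteration $s$, and put $X = U_s$ and $k = k_s$. It
  suffices to show that there are $O(h^{\floor{d/2}})$ iterations
  $i \geq s$ with $k_i > k/2$. For each of them, $|X \cap H_i| \leq k$,
  because $H_i$ avoids $B_s$. Moreover, every closed halfspace containing
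  $c_i$ contains at least $t = k/(2d+2)$ points of $U_i \cap H_i$.

  An outside answer thus classifies at least $t$ new points of $X$. By
  \eqref{eq:size}, there are at most $(2d+2)h$ such answers.

  Let $m$ be the number of these iterations with an inside answer. Form
  $R$ by $r = \ceil{8(d+1)^2 |X|/k}$ independent uniform draws from $X$.
  By \eqref{eq:size}, $r = O(h)$. Call one of the $m$ iterations $i$
  \emph{good} if
  \[
    c_i \in \CH(R \cap H_i)
    \qquad\text{and}\qquad
    |R \cap H_i| \leq 36(d+1)^2.
  \]
  The first condition fails with probability at most $1/4$, by
  Lemma~\ref{lem:sample} with $Y = X \cap H_i$. The second also fails
  with probability at most $1/4$, by Markov's inequality, as the
  expectation of $|R \cap H_i|$ is at most $rk/|X| \leq 9(d+1)^2$. So we
  can fix $R$ such that at least $m/2$ iterations are good.

  If $i < j$ are both good, then $c_i \in B_j$, and so $c_i \notin H_j$.
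  Since $c_i \in \CH(R \cap H_i)$, the sets $R \cap H_i$ and $R \cap H_j$
  are different. Theorem~\ref{thm:cs} now gives
  $m = O(h^{\floor{d/2}})$.
\end{proof}

\section{Conclusion and open problems}

The bound of $O(h \log n)$ queries holds deterministically in every
dimension, and it follows from three elementary properties of convex
layers. Two questions remain.

\begin{enumerate}[label=(\Alph*)]
\item Can the peeling algorithm be implemented in near-linear time in the
  plane, as the greedy algorithm can? The obstacle is maintaining
  $\core_k(U)$ under deletions.

\item Is the exponent $\floor{d/2}$ in Theorem~\ref{thm:greedy} tight for
  the greedy algorithm when $d \geq 4$?
\end{enumerate}

\begin{thebibliography}{KLMZ17}

\bibitem[Cha85]{Cha85}
B.~Chazelle.
On the convex layers of a planar set.
\emph{IEEE Trans. Inform. Theory}, 31(4):509--517, 1985.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor.
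Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem[DEG16]{DEG16}
K.~Dutta, E.~Ezra, and A.~Ghosh.
Two proofs for shallow packings.
\emph{Discrete Comput. Geom.}, 56:910--939, 2016.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: Analysis and applications in geometric
optimization.
\emph{Discrete Comput. Geom.}, 25:569--590, 2001.

\bibitem[HJR21]{HJR21}
S.~Har-Peled, M.~Jones, and S.~Rahul.
Active-learning a convex body in low dimensions.
\emph{Algorithmica}, 83, 2021. Also in ICALP 2020 and arXiv:1903.03693.

\bibitem[KLM19]{KLM19}
D.~M. Kane, S.~Lovett, and S.~Moran.
Near-optimal linear decision trees for $k$-SUM and related problems.
\emph{J. ACM}, 66(3), 2019. arXiv:1705.01720.

\bibitem[KLMZ17]{KLMZ17}
D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang.
Active classification with comparison queries.
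In \emph{Proc. 58th FOCS}, 2017. arXiv:1704.03564.

\bibitem[Mat02]{Mat02}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}.
Springer, 2002.

\end{thebibliography}

\end{document}
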